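\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\sC{\mathscr{C}}
\newcommand\sO{\mathscr{O}}
\newcommand\sS{\mathscr{S}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{Cap}
\numberwithin{equation}{section}

\begin{document}

\title[Corner points for degenerate-elliptic operators]{A Wiener criterion and sharp global Schauder estimates at corner points for degenerate-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

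\begin{abstract}
We consider the partial Dirichlet problem for $-x_d\tr(aD^2u)-\langle b,Du\rangle+cu=f$ on an open subset of the half-space $\{x_d>0\}$, with H\"older coefficients and with $b^d>0$ on $\{x_d=0\}$. Feehan solved this problem by a Perron method and asked what happens at the corner points, where the Dirichlet boundary meets the degenerate boundary. We give necessary and sufficient conditions both for continuity and for Schauder regularity there. On an arbitrary open set, a corner point is regular if and only if a Wiener series diverges. The capacity in the series depends on the operator only through the function $b^d/a^{dd}$ on $\{x_d=0\}$, and this function cannot be replaced by its value at the corner. When the two boundary portions are transverse, the problem is always solvable in $C^{k,2+\alpha}_s(\bar\sO)$ if and only if $k+1+\alpha/2$ is less than an exponent determined by an ordinary differential equation. That exponent exceeds one exactly when $b$ points strictly out of the Dirichlet boundary.
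\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sO$ be a non-empty open subset of $\HH=\{x\in\RR^d:x_d>0\}$, where $d\geq2$. This article concerns the problem
\begin{equation}\label{eq:BVP}
Au=f\quad\text{on }\sO,\qquad u=g\quad\text{on }\partial_1\sO:=\partial\sO\cap\HH,
\end{equation}
where
\[
Av:=-Lv+cv,\qquad Lv:=x_d\tr(aD^2v)+\langle b,Dv\rangle .
\]
The \emph{degenerate boundary}, $\partial_0\sO$, is the set of $z\in\partial\HH$ such that $\sO$ contains a half-ball centered at $z$. No data are given there. Instead, $u$ is required to lie in the Daskalopoulos--Hamilton space $C^{2+\alpha}_s(\underline\sO)$, where $\underline\sO:=\sO\cup\partial_0\sO$; see \S\ref{subsec:Notation}. The remaining points of $\bar\sO$ form the set of \emph{corner points},
\[
\Gamma:=\overline{\partial_1\sO}\cap\partial\HH .
\]

Feehan \cite[Theorems 1.1 and 1.4]{Feehan} obtained solutions to \eqref{eq:BVP} in $C^{2+\alpha}_s(\underline\sO)\cap C_b(\sO\cup\partial_1\sO)$. His theorems give no information at $\Gamma$. In \cite[Remark 1.5 and \S1.6]{Feehan} he asks for barriers and continuity at corner points, and for a global Schauder estimate. We determine exactly when each of these is available.\footnote{In \cite{Feehan}, $\partial_0\sO$ is the interior of $\partial\sO\cap\partial\HH$. The two definitions agree unless $\partial_1\sO$ accumulates at a point of that interior. We count such a point as a corner.}

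\subsection{Connections with previous research}

The Schauder theory for $A$ away from $\Gamma$ is due to Daskalopoulos and Hamilton \cite{DH} and to Feehan and Pop \cite{FP14}. The strongest result at $\Gamma$ known to us is that of Feehan and Pop \cite[Theorem 1.13]{FP17}. They prove that variational solutions are H\"older continuous at corners under interior and exterior cone conditions, assuming that $a$ is Lipschitz and that $b=\beta ae_d+O(x_d)$ for a \emph{constant} $\beta>0$. Continuity for general coefficients is anticipated in \cite[Remark 1.14]{FP14}, and the global $C^{k,2+\alpha}_s$ theory at transverse corners is left open in \cite[\S1.3]{FP14}.

Operators with the structure assumed in \cite{FP17} have a divergence form with weight $x_d^\beta$. Wiener criteria for degenerate operators in divergence form were proved by Fabes, Jerison, and Kenig \cite{FJK}; see also \cite{TU}. For other work on boundary regularity for degenerate equations, see \cite{Keldysh,Krupskaya}. Our operators need not have a divergence form: $a$ is only H\"older continuous, $b^d/a^{dd}$ varies, and the tangential part of $b$ is arbitrary. Strictly elliptic operators in non-divergence form with H\"older coefficients have the same regular points as the Laplacian \cite{Krylov}, although this fails for merely continuous coefficients \cite{Miller}.

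Several of our tools are classical. Deriving a growth lemma from potentials of sub-fundamental solutions is the method of Landis \cite{Landis}. The form of estimate \eqref{eq:Modulus} is due to Maz'ya (see \cite{Mazya}), and the dual description of capacity is due to Fuglede \cite{Fuglede}. Homogeneous singular solutions play a similar role for fully nonlinear equations in \cite{ASS,LL}. Exponents of homogeneous solutions govern corner regularity for strictly elliptic problems \cite{Kondratiev}, including mixed problems \cite{AK,Lieberman}.

\subsection{Properties of the coefficients of the operator $A$}

We fix $\alpha\in(0,1)$ and assume the following throughout.

\begin{hyp}[Coefficients]\label{hyp}
The coefficients $a,b,c$ are locally of class $C^\alpha_s$ on $\bar\HH$. The matrix $a$ is symmetric and positive definite at each point of $\bar\HH$, and $c\geq0$. Finally, $b^d>0$ on $\partial\HH$.
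\end{hyp}

In contrast with \cite[Theorem 1.4]{Feehan}, these conditions are imposed at the corner points too. Example \ref{ex:zero} shows that positivity of $b^d$ there cannot be omitted. For unbounded $\sO$, we sometimes require positive constants $c_0,K_0$ such that
\begin{equation}\label{eq:Growth}
c\geq c_0\quad\text{and}\quad\tr(x_da)+\langle b,x\rangle\leq K_0(1+|x|^2)\quad\text{on }\bar\sO .
\end{equation}
For $x=(x',x_d)\in\bar\HH$, we put
\[
\beta(x):=\frac{b^d(x',0)}{a^{dd}(x',0)}>0,\qquad m(x):=d-2+\beta(x)>0 .
\]

\subsection{Summary of main results}

Balls are relative to $\bar\HH$, so that $B_r(z)=\{x\in\bar\HH:|x-z|<r\}$. For a relatively open set $U\subset\bar\HH$, let $\sC(U)$ consist of those $v\in C^1(U)\cap C^2(U\cap\HH)$ for which $x_dD^2v$ tends to zero at each point of $U\cap\partial\HH$.

\begin{defn}[Regular point]\label{def:regular}
A point $p\in\overline{\partial_1\sO}$ is \emph{regular} if it has a \emph{barrier}. This means a function $w\in\sC(\underline\sO\cap B_r(p))$, for some $r>0$, such that $Aw\geq1$, and $w\geq\eps|x-p|^2$ for some $\eps>0$, and $w(x)\to0$ as $x\to p$.
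\end{defn}

For bounded $\sO$, Proposition \ref{prop:Perron} provides a Perron solution to \eqref{eq:BVP}. By Lemma \ref{lem:barrier}, $p$ is regular if and only if this solution tends to $g(p)$ at $p$ for all data. At points of $\partial_1\sO$, regularity is therefore the classical notion.

\begin{defn}[Kernel and capacity]
Let $\rho(x,y):=x_d+y_d+|x-y|$. For $0<t\leq1$, let $J(t):=t^{2-d}$ if $d\geq3$ and $J(t):=1+\log(1/t)$ if $d=2$. Define
\[
K(x,y):=\rho(x,y)^{-(m(x)+m(y))/2}\,J\left(\frac{|x-y|}{\rho(x,y)}\right),\qquad K(x,x):=\infty,
\]
and write $K\nu(x):=\int K(x,y)\,d\nu(y)$. The \emph{capacity} $\capa(E)$ of a compact set $E\subset\bar\HH$ is the supremum of $\nu(E)$ over all positive measures $\nu$ on $E$ such that $K\nu\leq1$ on $E$.
\end{defn}

Let $F:=\bar\HH\setminus\underline\sO$, which is the closure of $\HH\setminus\sO$. Given $x_0\in\Gamma$, set
\[
\Theta_j:=2^{jm(x_0)}\capa\bigl(F\cap\bar B_{2^{-j}}(x_0)\bigr),\qquad j\geq1 .
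\]

\begin{thm}[Wiener criterion at a corner point]\label{thm:Wiener}
A point $x_0\in\Gamma$ is regular if and only if $\sum_j\Theta_j=\infty$.
\end{thm}

Thus regularity depends on $A$ only through the function $\beta$. It is not determined by the number $\beta(x_0)$, or even by the Taylor series of smooth coefficients at $x_0$; see Example \ref{ex:freeze}.

\begin{thm}[Modulus of continuity at a corner point]\label{thm:Modulus}
Let $x_0\in\Gamma$. There are positive constants $R,\kappa,C$, depending only on $A$ restricted to $\bar B_1(x_0)$, with the following property. Let $f\in C^\alpha_s(\underline\sO)$ and $g\in C(\overline{\partial_1\sO})$, and suppose that either
\begin{enumerate}
\item $\sO$ is bounded and $u$ is the Perron solution to \eqref{eq:BVP}, or
\item $\capa(\Gamma\cap\bar B_R(x_0))=0$ and $u\in C^{2+\alpha}_s(\underline\sO)\cap C(\sO\cup\partial_1\sO)$ is any solution to \eqref{eq:BVP}.
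\end{enumerate}
If $|f|,|g|,|u|\leq M$, and $2^{-l}\leq R$, and $n\geq l$, then on $\underline\sO\cap B_{2^{-n}}(x_0)$,
\begin{equation}\label{eq:Modulus}
|u-g(x_0)|\leq\sup_{\overline{\partial_1\sO}\cap\bar B_{2^{-l}}(x_0)}|g-g(x_0)|+CM\Bigl(2^{-l}+\exp\Bigl(-\kappa\sum_{j=l}^n\Theta_j\Bigr)\Bigr).
\end{equation}
\end{thm}

\begin{cor}[H\"older continuity at a corner point]\label{cor:Holder}
Suppose that $|B_t(x_0)\setminus\sO|\geq\vartheta t^d$ for some $\vartheta>0$ and all small $t$. Then $x_0\in\Gamma$ is regular, and the solutions in Theorem \ref{thm:Modulus} are H\"older continuous at $x_0$ whenever $g$ is. The capacity condition in case (2) holds if $\Gamma$ has locally finite $(d-2)$-dimensional Hausdorff measure.
\end{cor}

In particular, under Hypothesis \ref{hyp}, the half-ball solutions of \cite[Theorem 1.1]{Feehan} are continuous on the closed half-ball when $g\in C(\overline{\partial_1\sO})$.

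\begin{thm}[Existence of a solution continuous on the closure]\label{thm:Existence}
Suppose that $\sO$ is bounded or that \eqref{eq:Growth} holds. The following are equivalent.
\begin{enumerate}
\item For all $f\in C^\alpha_s(\underline\sO)\cap C_b(\sO)$ and $g\in C_b(\overline{\partial_1\sO})$, problem \eqref{eq:BVP} has a solution $u\in C^{2+\alpha}_s(\underline\sO)\cap C_b(\bar\sO)$.
\item Every point of $\partial_1\sO$ is regular, and $\sum_j\Theta_j=\infty$ at every point of $\Gamma$.
\end{enumerate}
Such a solution is unique.
\end{thm}

For unbounded $\sO$, we do not need the condition $c_0\geq2K_0$ or the connectedness condition imposed in \cite[Theorem 1.4]{Feehan}.

We turn to higher regularity. We say that a bounded set $\sO$ has \emph{transverse $C^{k+2,\alpha}$ corners} if $\sO=\HH\cap\{\psi>0\}$, where $\psi\in C^{k+2,\alpha}(\RR^d)$, the gradient $D\psi$ does not vanish on $\bar\HH\cap\{\psi=0\}$, and $D\psi$ is nowhere parallel to $e_d$ on $\Gamma=\partial\HH\cap\{\psi=0\}$.

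\begin{defn}[Corner exponent]\label{def:exponent}
Let $z\in\Gamma$ and $n=D\psi(z)$, and evaluate $a,b,\beta$ at $z$. Define $\varsigma>0$, $\omega\in(0,\pi)$, and $\gamma\in\RR$ by
\[
\varsigma^2=\langle an,n\rangle a^{dd}-\langle ae_d,n\rangle^2,\qquad
\cot\omega=-\frac{\langle ae_d,n\rangle}{\varsigma},\qquad
\gamma=\frac{\langle b-\beta ae_d,n\rangle}{\varsigma}.
\]
For $\mu\geq0$, let $\phi_\mu$ be the analytic solution on $[0,\pi)$, with $\phi_\mu(0)=1$, to
\begin{equation}\label{eq:ODE}
\sin\theta\,(\phi''+\mu^2\phi)+(\beta\cos\theta-\gamma\sin\theta)\phi'+\mu(\beta\sin\theta+\gamma\cos\theta)\phi=0 .
\end{equation}
The \emph{corner exponent} is $\lambda(z):=\sup\{\mu>0:\phi_\mu>0\text{ on }[0,\omega]\}$.
\end{defn}

\begin{thm}[Sharp global Schauder theory]\label{thm:Schauder}
Let $k\geq0$ be an integer. Suppose that $\sO$ has transverse $C^{k+2,\alpha}$ corners and that $a,b,c\in C^{k,\alpha}_s(\bar\sO)$. Problem \eqref{eq:BVP} has a solution $u\in C^{k,2+\alpha}_s(\bar\sO)$ for all $f\in C^{k,\alpha}_s(\bar\sO)$ and $g\in C^{k,2+\alpha}_s(\bar\sO)$ if and only if
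\begin{equation}\label{eq:Threshold}
k+1+\alpha/2<\lambda(z),\quad\forall\,z\in\Gamma .
\end{equation}
In that case, with $C$ independent of $f$ and $g$,
\begin{equation}\label{eq:Global}
\|u\|_{C^{k,2+\alpha}_s(\bar\sO)}\leq C\bigl(\|f\|_{C^{k,\alpha}_s(\bar\sO)}+\|g\|_{C^{k,2+\alpha}_s(\bar\sO)}\bigr).
\end{equation}
Moreover, $0<\lambda(z)<\infty$, and $\lambda(z)>1$ if and only if $\langle b,D\psi\rangle(z)<0$. If $\langle b,D\psi\rangle(z)\geq0$, then the solution with $f=1$ and $g=0$ is not Lipschitz at $z$.
\end{thm}

\begin{rmk}[Dependence on the direction of the drift]
The function $\lambda$ is lower semicontinuous on $\Gamma$. Hence \eqref{eq:Threshold} holds for $k=0$ and all small $\alpha$ exactly when $b$ points strictly out of $\partial_1\sO$ at every corner point.
\end{rmk}

\subsection{Application to the elliptic Heston operator}

For the Heston operator \cite{Heston}, in the notation of \cite[\S1.4]{Feehan} and with $c_0\geq0$, one has $\beta=2\kappa\theta/\sigma^2$ and $b=(c_0-q,\kappa\theta)$ on $\partial\HH$. At a corner where $\sO$ coincides locally with the quadrant $\{x_1>0,\,x_2>0\}$, we find that $\lambda>1$ if and only if $c_0<q$. On a half-disk, $\langle b,D\psi\rangle\geq0$ at one of the two corners, so the solution with $f=1$ and $g=0$ is never Lipschitz. The difficulty described in \cite[\S1.5]{Feehan} therefore reflects a real failure of regularity.

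\subsection{Questions not treated here}

We give no criterion at corners where $b^d$ vanishes, and we do not consider the obstacle problem. For recent work on the latter near the degenerate boundary, see \cite{KJO}.

\subsection{Outline}

In \S\ref{sec:Perron}, we construct the Perron solution by penalization. In \S\ref{sec:Fundamental}, we construct subsolutions and supersolutions comparable to $K(\cdot,y)$, uniformly as the pole $y$ approaches $\partial\HH$. This is the main step. We deduce the results on continuity in \S\ref{sec:Wiener} and prove Theorem \ref{thm:Schauder} in \S\ref{sec:Global}. Appendix \ref{sec:Examples} contains three examples.

\subsection{Notation and conventions}\label{subsec:Notation}

The cycloidal distance is $s(x,y)=|x-y|\rho(x,y)^{-1/2}$. The space $C^{k,\alpha}_s(\bar\sO)$ consists of functions whose derivatives of order at most $k$ are bounded and $\alpha$-H\"older with respect to $s$. The space $C^{k,2+\alpha}_s(\bar\sO)$ consists of those $v\in C^{k+1,\alpha}_s(\bar\sO)$ with $x_dD^{k+2}v\in C^\alpha_s(\bar\sO)$. We omit $k$ when it is zero. On relatively open sets, such as $\underline\sO$, the same symbols denote local spaces. On bounded sets, $C^\alpha\subset C^\alpha_s\subset C^{\alpha/2}$. Also $C^{2+\alpha}_s(U)\subset\sC(U)$ by \cite[Lemma 3.4]{Feehan}. We write $C_b$ for the bounded continuous functions.

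For relatively open $U\subset\bar\HH$, put $\partial_*U:=\bar U\setminus U$, so that $\partial_*\underline\sO=\overline{\partial_1\sO}$. We write $L_z$ for the operator $L$ with $a$ and $b$ frozen at $z$. The notation $X\approx Y$ means $C^{-1}Y\leq X\leq CY$.

\section{Maximum principles and the Perron solution}\label{sec:Perron}

\subsection{Schauder theory and maximum principles}

We use the following results of Feehan and Pop.

\begin{thm}[Interior Schauder theory and solvability on a slab]\label{thm:FP}
\cite[Theorems 1.1, 1.6, and 1.8]{FP14}
\begin{enumerate}
\item Let $V'\subset V\subset\bar\HH$ be bounded and relatively open, with $\bar V'\subset V$. Suppose that $a,b,c\in C^{k,\alpha}_s(\bar V)$, that $a\geq\lambda_0I>0$, and that $b^d\geq b_0>0$ on $V\cap\partial\HH$. If $v\in\sC(V)$ is bounded and $Av\in C^{k,\alpha}_s(\bar V)$, then $v\in C^{k,2+\alpha}_s(\bar V')$ and
\[
\|v\|_{C^{k,2+\alpha}_s(\bar V')}\leq C\bigl(\|Av\|_{C^{k,\alpha}_s(\bar V)}+\sup_V|v|\bigr).
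\]
Here $C$ depends only on $d,k,\alpha$, the stated bounds on the coefficients, the height of $V$, and $\dist(V',\partial_*V)$.
\item Let $S=\RR^{d-1}\times(0,\nu)$. Suppose that $a,b,c,f\in C^\alpha_s(\bar S)$, that $a\geq\lambda_0I>0$ and $c\geq0$, and that $b^d\geq b_0>0$ on $\partial\HH$. Then there is $v\in C^{2+\alpha}_s(\bar S)$ with $Av=f$ on $S$ and $v=0$ on $\{x_d=\nu\}$.
\end{enumerate}
\end{thm}

By (1), a bounded sequence of solutions to one equation has a subsequence converging locally in $C^{2+\alpha}_s$. The next lemma is known (compare \cite[\S2]{Feehan}); we include a proof of the form that we need.

\begin{lem}[Maximum principles]\label{lem:MP}
Let $U\subset\bar\HH$ be bounded and relatively open, and let $v\in\sC(U)$.
\begin{enumerate}
\item There is a smooth function $W$ with $W\geq0$ and $AW\geq1$ on $\bar U$.
\item If $Av\leq0$ on $U$ and $\limsup v\leq0$ at each point of $\partial_*U$, then $v\leq0$.
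\item If $U\cap\HH$ is connected, $v\geq0$, $Av\geq0$, and $v\not\equiv0$, then $v>0$ on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $x_d\leq\nu$ on $\bar U$ and take $W=N'(e^{N\nu}-e^{Nx_d})$. Here $N$ is so large that $Nx_da^{dd}+b^d>0$ on $\bar U$, and then $N'$ is large.

For (2), observe that $L\varphi\leq0$ at any local maximum of a function $\varphi\in\sC(U)$. At a point of $\partial\HH$, this holds because there $L\varphi=b^d\varphi_{x_d}$ and $\varphi_{x_d}\leq0$. Hence $v-\eps W$ has no positive maximum in $U$, for any $\eps>0$.

For (3), Hopf's maximum principle gives $v>0$ on $U\cap\HH$. Let $z\in U\cap\partial\HH$ and $w=x_d+\delta^2/4-|x-z|^2$. For small $\delta$, we have $Aw<0$ on $B_\delta(z)$. On the sphere $|x-z|=\delta$, the function $w$ is positive only where $x_d>3\delta^2/4$. So (2) gives $v\geq\eps w$ for some $\eps>0$, and $v(z)>0$.
\end{proof}

Part (2) extends to functions bounded above on an unbounded set $U$, provided there is a smooth $V\geq0$ with $AV\geq0$ on $U$ and $V\to\infty$ at infinity. Indeed, one applies (2) to $v-\eps V$. Under \eqref{eq:Growth}, we may take
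\begin{equation}\label{eq:Lyapunov}
V=\log(2+|x|^2)+2K_0/c_0 .
\end{equation}

\subsection{The Perron solution}

Let $\sO$ be bounded and $U=\underline\sO$. Given a bounded $f\in C^\alpha_s(U)$ and $g\in C(\partial_*U)$, let $\sS^-_{f,g}$ be the set of $v\in\sC(U)$ such that $Av\leq f$ on $U$ and $\limsup_{x\to p}v(x)\leq g(p)$ for all $p\in\partial_*U$. Put $\sS^+_{f,g}:=-\sS^-_{-f,-g}$. By Lemma \ref{lem:MP}, we have $\sup\sS^-_{f,g}\leq\inf\sS^+_{f,g}$.

\begin{prop}[Existence of the Perron solution]\label{prop:Perron}
The functions $\sup\sS^-_{f,g}$ and $\inf\sS^+_{f,g}$ coincide. Their common value, the \emph{Perron solution} $u$, belongs to $C^{2+\alpha}_s(U)$, solves $Au=f$, and obeys $|u|\leq\sup|g|+W\sup|f|$.
\end{prop}

\begin{proof}
The bound is clear. The pairs $(f,g)$ for which the other assertions hold form a vector space. It contains $(Ag,g)$ for every polynomial $g$. It is closed under uniform convergence of $g$, because non-negative constants are supersolutions. It therefore suffices to treat $f\geq0$ and $g=0$.

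Choose a slab $S$ whose closure contains the $1$-neighborhood of $\bar U$. Outside a large ball, modify $A$ so that it equals $-x_d\Delta-\partial_{x_d}$. The formula for $W$ gives $AW\geq1$ on $\bar S$, and the maximum principle holds on $S$ with $V=\log(2+|x|^2)+CW$. Let $q_j=(1/j-\dist(\cdot,F))^+$. Let $0\leq\chi_j\leq1$ be smooth, with compact support in $U$, and eventually equal to $1$ on each compact subset of $U$. For $N>0$, Theorem \ref{thm:FP} (2) provides a solution to
\[
(A+Nq_j)v=\chi_jf\quad\text{on }S,\qquad v=0\quad\text{on }\{x_d=\nu\},
\]
and $0\leq v\leq M:=\sup f\cdot\sup_SW$.

If $p\in\partial_*U$, then $q_j\geq1/(2j)$ on $B_{1/(2j)}(p)$. On that ball, $4j^2M|x-p|^2+C_j/N$ is a supersolution, for a constant $C_j$ independent of $N$ and $p$. Hence $v(p)\leq C_j/N$. Choose $N\geq jC_j$ and call the solution $v_j$. Then $v_j-1/j\in\sS^-_{f,0}$.

On each compact subset of $U$, we have $Av_j=f$ for large $j$. So a subsequence converges to a solution $u\geq0$ on $U$. Then $u\leq\sup\sS^-_{f,0}$ and $u\in\sS^+_{f,0}$, which completes the proof.
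\end{proof}

\begin{lem}[Barriers and boundary values]\label{lem:barrier}
A point $p\in\partial_*U$ is regular if and only if, for all $f$ and $g$, the Perron solution tends to $g(p)$ at $p$.
\end{lem}

\begin{proof}
Let $w$ be a barrier and $\delta>0$. Choose a small $r$ such that $|g-g(p)|\leq\delta$ on $\partial_*U\cap\bar B_r(p)$. For a large $M$ and all $v\in\sS^-_{f,g}$, Lemma \ref{lem:MP} gives $v\leq g(p)+\delta+Mw$ on $U\cap B_r(p)$. Thus $\limsup_{x\to p}u\leq g(p)$, and the lower bound follows by symmetry.

Conversely, take $f=1$ and $g=\eps|x-p|^2$, with $\eps$ so small that $Ag\leq1$. Then $u\geq g$, so $u$ is a barrier.
\end{proof}

\section{Approximate fundamental solutions}\label{sec:Fundamental}

Fix $x_0\in\partial\HH$ and put $m_0=m(x_0)$. In this section and the next, constants depend only on $A$ restricted to $\bar B_1(x_0)$, unless stated otherwise.

\subsection{Properties of the kernel}

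The kernel $K$ is symmetric, and it is continuous with values in $(0,\infty]$. Let $x,y\in\bar B_1(x_0)$. Since $|\beta(x)-\beta(y)|\leq C\rho^{\alpha/2}$, we have $\rho^{\beta(x)-\beta(y)}\approx1$. Also $\rho\approx y_d+|x-y|$. Therefore
\begin{equation}\label{eq:K1}
K(x,y)\approx(y_d+|x-y|)^{-m(y)}J\left(\frac{|x-y|}{y_d+|x-y|}\right).
\end{equation}
The right-hand side decreases with $|x-y|$, and changes by a bounded factor when $|x-y|$ is doubled. Hence, for $x^*\in\bar B_1(x_0)$,
\begin{equation}\label{eq:K2}
K(x,y)\leq CK(x^*,y)\quad\text{if }|x^*-y|\leq2|x-y| .
\end{equation}
If $z\in\partial\HH$ and $x,y\in\bar B_t(z)\subset\bar B_1(x_0)$, then $t^{\beta(y)-\beta(z)}\approx1$. Consequently,
\begin{equation}\label{eq:K3}
K(x,y)\geq C^{-1}t^{-m(z)},\qquad\text{and}\qquad K(x,y)\approx t^{-m(z)}J(|x-y|/t')\ \text{ if }\rho\approx t,
\end{equation}
where $t':=4t$ is an upper bound for $\rho$.

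\subsection{Homogeneous solutions for the frozen operator}

\begin{lem}[Homogeneous singular solution]\label{lem:Phi}
For each $z\in\partial\HH\cap\bar B_1(x_0)$, there is a function $\Phi\in C^{2+\alpha}_s(\bar\HH\setminus\{0\})$, homogeneous of degree $-m$, where $m=m(z)$, such that $L_z\Phi=0$ and, uniformly in $z$,
\[
\Phi\approx|x|^{-m},\qquad|D\Phi|+x_d|D^2\Phi|\leq C|x|^{-m-1}.
\]
\end{lem}

\begin{proof}
Let $X$ be the Banach space of functions in $C^\alpha_s(\bar\HH\setminus\{0\})$ which are homogeneous of degree $-m$, with the $C^\alpha_s$ norm on $\{1\leq|x|\leq2\}$. Choose $N$ such that $A':=-L_z+N/|x|$ obeys $A'|x|^p\geq|x|^{p-1}$ for $p=-m$ and $p=-m\pm1$.

Given $\varphi\in X$, consider the Perron solutions to $A'v=\varphi/|x|$ on $\{1/j<|x|<j\}$ with zero boundary data. They are bounded by $C\|\varphi\|_X|x|^{-m}$, so a subsequence converges to a solution $v$ on $\bar\HH\setminus\{0\}$ with the same bound. Comparison with $\eps(|x|^{-m-1}+|x|^{-m+1})$ shows that $v$ is the only solution which is $O(|x|^{-m})$. By scaling, $v$ is homogeneous, and we set $T\varphi:=v\in X$.

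The operator $T$ is compact by Theorem \ref{thm:FP} (1). By Lemma \ref{lem:MP} (3), it maps each non-zero $\varphi\geq0$ into the interior of the cone of non-negative functions. The Krein--Rutman theorem \cite{KR} states that such an operator has an eigenvector in the interior of the cone, with positive eigenvalue. Thus there are $\Phi>0$ in $X$ and $e\in\RR$ with
\[
L_z\Phi=e\,\Phi/|x| .
\]

We claim that $e=0$. With $a,b,\beta$ evaluated at $z$, put $L_z^*\eta=x_d\tr(aD^2\eta)+\langle2\beta ae_d-b,D\eta\rangle$. For $\eta\in C^\infty_0(\bar\HH\setminus\{0\})$, we have
\begin{equation}\label{eq:adjoint}
\int_\HH x_d^{\beta-1}\eta\,L_z\Phi\,dx=\int_\HH x_d^{\beta-1}\Phi\,L_z^*\eta\,dx .
\end{equation}
To see this, integrate by parts on $\{x_d>\eps\}$. Because $b^d=\beta a^{dd}$, the interior terms containing $x_d^{\beta-2}$ cancel, as do the boundary terms containing $\eps^{\beta-1}$. The other boundary terms are $O(\eps^\beta)$.

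Take $\eta=\eta_0(t^{-1}\log|x|)$, where $0\leq\eta_0\in C^\infty_0(-1,1)$ is non-zero and $t\geq1$. Then $|L_z^*\eta|\leq C/(t|x|)$. The function $x_d^{\beta-1}\Phi/|x|$ is homogeneous of degree $-d$ and integrable on the unit hemisphere. So the left side of \eqref{eq:adjoint} is a fixed positive multiple of $et$, while the right side stays bounded as $t\to\infty$. Hence $e=0$.

Normalize $\max_{|x|=1}\Phi=1$. The upper bounds follow from Theorem \ref{thm:FP} (1). If the lower bound were not uniform in $z$, a limit of such functions would be a non-zero, non-negative solution for some $L_z$ with a zero on the unit hemisphere. This contradicts Lemma \ref{lem:MP} (3).
\end{proof}

\begin{lem}[Strict homogeneous supersolutions]\label{lem:strict}
Let $h$ be a positive solution of class $\sC$ to $L_zh=0$ on a closed cone in $\bar\HH$ with its vertex removed. Suppose that $h$ is homogeneous of degree $p\neq0$, and let $0<\vartheta<1$. For small $\eps>0$, the function $H=h^\vartheta-\eps x_d|x|^{\vartheta p-1}$ obeys
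\[
H\approx|x|^{\vartheta p},\qquad-L_zH\geq C^{-1}|x|^{\vartheta p-1}.
\]
Here $\eps$ and the constants depend only on $p,\vartheta,a(z),b(z)$, and upper and lower bounds for $h$ on $\{|x|=1\}$.
\end{lem}

\begin{proof}
It suffices to work on $\{|x|=1\}$. Euler's identity gives $|Dh|\geq|p|h$, and so
\[
-L_zh^\vartheta=\vartheta(1-\vartheta)h^{\vartheta-2}x_d\langle aDh,Dh\rangle\geq C^{-1}x_d .
\]
Also $L_z(x_d|x|^{\vartheta p-1})\geq b^d-Cx_d$. Hence $-L_zH\geq\eps b^d$ for small $\eps$.
\end{proof}

\subsection{Subsolutions and supersolutions with an arbitrary pole}

\begin{prop}[Approximate fundamental solutions]\label{prop:G}
There are $R\in(0,1/4)$ and $C_0\geq1$ such that, for every $y\in\bar B_R(x_0)$, there are functions $G^\pm_y\in\sC(B_{2R}(x_0)\setminus\{y\})$ with
\[
LG^+_y\leq0\leq LG^-_y,\qquad C_0^{-1}K(\cdot,y)\leq G^\pm_y\leq C_0K(\cdot,y).
\]
\end{prop}

\begin{proof}
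Put $z=(y',0)$, $h=y_d$, and $m=m(z)$. Fix $\tau>0$ smaller than $\alpha/2$ and than $\frac12\min_{\bar B_1(x_0)}m$. All constants below are independent of $y$.

\emph{Step 1: Pole on $\partial\HH$.} Lemma \ref{lem:strict}, applied to $\Phi$ with $\vartheta=1-\tau/m$, gives a homogeneous function $H\approx|x|^{\tau-m}$ with $-L_zH\geq C^{-1}|x|^{\tau-m-1}$. Let $P^\pm(x)=(\Phi\pm H)(x-z)$. For $|x-z|\leq1/2$,
\[
|(L-L_z)P^\pm|\leq C|x-z|^{\alpha/2-m-1}.
\]
Since $\tau<\alpha/2$, there is $R_1\leq1/2$ such that, on $B_{R_1}(z)\setminus\{z\}$,
\[
LP^+\leq0\leq LP^-,\qquad P^\pm\approx|x-z|^{-m}.
\]
We also take $R_1$ so small that $b^d\geq b_0>0$ on $B_{2R_1}(x_0)$, and we set $R=R_1/4$. If $h=0$, then $G^\pm_y=P^\pm$ has the required properties by \eqref{eq:K1}.

From now on, let $h>0$ and use the variable $\xi=(x-z)/h$, with $|\xi|<R_1/h$. Note that $R_1/h\geq4$. The pole becomes $e_d$, and $hL$ becomes $\tilde L=\xi_d\tr(\tilde aD^2)+\langle\tilde b,D\rangle$, where $\tilde a(\xi)=a(x)$ and $\tilde b(\xi)=b(x)$. Put $\tilde P^\pm=h^mP^\pm\approx|\xi|^{-m}$. By \eqref{eq:K1}, it suffices to find $\tilde G^\pm$ with $\tilde L\tilde G^+\leq0\leq\tilde L\tilde G^-$ away from $e_d$ and
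\begin{equation}\label{eq:target}
\tilde G^\pm\approx(1+|\xi|)^{-m}J\bigl(\min\{|\xi-e_d|,1\}\bigr).
\end{equation}
We then take $G^\pm_y=h^{-m}\tilde G^\pm$.

\emph{Step 2: The singularity at $e_d$.} Let $t=|a(y)^{-1/2}(\xi-e_d)|$ and
\[
S^\pm=\int_t^{t_0}\sigma^{1-d}(1\pm\sigma^\tau)\,d\sigma .
\]
Then $\tr(a(y)D^2S^\pm)=\mp\tau t^{\tau-d}$, so $\tilde LS^\pm=\mp\tau\xi_dt^{\tau-d}+O(t^{\alpha/2-d})$. Fix $t_0$ so small that $t_0^\tau\leq1/2$, that $\{t\leq t_0\}\subset B_{1/2}(e_d)$, and that $\mp\tilde LS^\pm\geq C^{-1}t^{\tau-d}$ for $0<t\leq t_0$.

Let $\zeta\in C^2(\RR)$ be convex, with $\zeta(\sigma)=0$ for $\sigma\leq0$ and $\zeta(\sigma)=\sigma-1$ for $\sigma\geq2$. Let $Y^\pm=\zeta(S^\pm)$ for $t\leq t_0$, extended by zero. Choose $\delta_1\in(0,1/2)$ such that $S^\pm\geq2$ on $B_{\delta_1}(e_d)$. Away from $e_d$, we have
\[
\tilde LY^+\leq C,\qquad\tilde LY^-\geq0,\qquad\tilde LY^-\geq C^{-1}\ \text{ on }B_{\delta_1}(e_d).
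\]
Moreover, $Y^\pm\approx J(|\xi-e_d|)$ on $B_{\delta_1}(e_d)$, and $0\leq Y^\pm\leq C$ elsewhere.

\emph{Step 3: The supersolution.} Choose a constant $t_1$ with $\tilde P^+\leq t_1/2$ for $|\xi|\geq1/2$. Put $\eta(\sigma)=1-((1-\sigma/t_1)^+)^3$ and $T=\eta(\tilde P^+)$. Then $T$ is constant near $\xi=0$, and $T\approx(1+|\xi|)^{-m}$. Since $\eta$ is non-decreasing and concave,
\[
\tilde LT\leq\eta''(\tilde P^+)\,\xi_d\langle\tilde aD\tilde P^+,D\tilde P^+\rangle\leq0 .
\]
Both $\Phi$ and $H$ are positive and have negative degree, so $-\langle\xi,D\tilde P^+\rangle\geq m\Phi(\xi)$. It follows that $\tilde LT\leq-C^{-1}$ on $B_{1/2}(e_d)$, which contains the support of $Y^+$. For large $N$, the function $\tilde G^+=Y^++NT$ is a supersolution obeying \eqref{eq:target}.

\emph{Step 4: The subsolution.} For $0<\delta<1/4$ and $N\geq3$, put $q=(1+2\delta)^2-|\xi-e_d|^2$ and $Z=(q^+)^N$. Where $q>0$,
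\[
\tilde LZ=Nq^{N-2}\bigl((N-1)\xi_d\langle\tilde aDq,Dq\rangle+q\tilde Lq\bigr).
\]
If $q>0$ and $\xi_d\leq\delta$, then $|\xi'|^2\leq9\delta$, and so $\tilde Lq\geq2b_0-C\sqrt\delta$. Fix $\delta$ so that this is at least $b_0$. Then fix $N$ so large that the bracket is positive wherever $q>0$, $\xi_d\geq\delta$, and $|\xi-e_d|\geq\delta_1$. Thus $\tilde LZ\geq0$ outside $B_{\delta_1}(e_d)$, and $\tilde LZ\geq-C$ inside. On $B_\delta(0)$ we have $q\geq2\delta$, so both $Z$ and $\tilde LZ$ are at least $C^{-1}$ there.

Let $0\leq\chi\leq1$ be smooth, zero near $0$, and equal to $1$ outside $B_\delta(0)$. Then $\tilde L(\chi\tilde P^-)$ is non-negative outside $B_\delta(0)$ and is at least $-C$ inside. Set
\[
\tilde G^-=\chi\tilde P^-+N_1Z+N_2Y^- .
\]
Choose $N_1$ to absorb the error on $B_\delta(0)$, and then $N_2$ to absorb the error on $B_{\delta_1}(e_d)$. This gives a subsolution obeying \eqref{eq:target}.
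\end{proof}

\section{The Wiener criterion}\label{sec:Wiener}

Let $x_0\in\Gamma$ and $U=\underline\sO$, and write $B_t=B_t(x_0)$. We keep $R$ and $C_0$ from Proposition \ref{prop:G}. For a finitely supported measure $\nu$ on $F\cap\bar B_R$, the finite sums $G^\pm\nu:=\int G^\pm_y\,d\nu(y)$ belong to $\sC(U\cap B_{2R})$. Since $c\geq0$, we have $AG^+\nu\geq0$.

\subsection{Properties of the capacity}

\begin{lem}[Capacity]\label{lem:cap}
Let $E\subset\bar B_R$ be compact and non-empty.
\begin{enumerate}
\item If $\nu$ is a measure on $E$ and $K\nu\leq1$ on $E$, then $K\nu\leq C$ on $\bar B_1$. Hence $\capa(E)\leq C\capa(E')$ whenever $E\subset E'\subset\bar B_1$.
\item Capacity is countably subadditive. If $E\subset\bar B_t(z)\subset\bar B_1$ with $z\in\partial\HH$, then $\capa(E)\leq Ct^{m(z)}$. In particular, the numbers $\Theta_j$ are bounded.
\item If $M>\capa(E)$, there is a finitely supported measure $\sigma$ on $E$, of mass $M$, with $K\sigma\geq1$ on $E$.
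\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply \eqref{eq:K2} with $x^*$ a point of $E$ nearest to $x$. Subadditivity follows by restricting measures, and the bound in (2) follows from \eqref{eq:K3}.

For (3), let $K_n=\min\{K,n\}$. Let $e_n$ be the minimum of $\max_EK_n\nu$ over probability measures $\nu$ on $E$. The sequence $e_n$ is non-decreasing. A weak limit $\nu$ of minimizers obeys $K\nu\leq\lim e_n$ on $E$, so $\lim e_n\geq1/\capa(E)$. Fix $n$ with $e_n>1/M$. Since $K_n$ is continuous and symmetric, the minimax theorem gives a probability measure $\sigma'$ on $E$ with $K_n\sigma'\geq e_n$ on $E$. By uniform continuity, a finitely supported probability measure $\sigma''$ close to $\sigma'$ obeys $K_n\sigma''\geq1/M$ on $E$. Take $\sigma=M\sigma''$.
\end{proof}

\subsection{Sufficiency and the modulus of continuity}

\begin{lem}[Growth lemma]\label{lem:growth}
There are an integer $p\geq1$ and a constant $\kappa_0>0$ with the following property. Let $r\leq R$ and $w\in\sC(U\cap B_{2R})$. Suppose that $Lw\geq0$ on $\{w>0\}\cap B_r$ and that $\limsup w\leq0$ at each point of $\partial_*U\cap\bar B_r$. Put $\mathsf M(t)=\sup_{U\cap B_t}w^+$. Then
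\[
\mathsf M(2^{-j})\leq(1-\kappa_0\Theta_j)\,\mathsf M(2^{p-j})\quad\text{whenever }2^{p-j}\leq r .
\]
\end{lem}

\begin{proof}
Let $t=2^{-j}$, $\Lambda=2^p$, and $E=F\cap\bar B_t$. We may suppose that $\capa(E)>0$. Choose $\nu$ on $E$ with $K\nu\leq1$ on $E$ and $\nu(E)\geq\capa(E)/2$.

For $\eps>0$, the set $D=\{x\in U\cap B_{\Lambda t}:w(x)>\eps\}$ has compact closure in $U$. So $K$ is uniformly continuous on $\bar D\times E$. By Lemma \ref{lem:cap} (1), there is a finitely supported measure $\nu'$ on $E$, of the same mass as $\nu$, with $K\nu'\leq C$ on $\bar D$. Let $V=G^-\nu'$. By \eqref{eq:K3},
\begin{gather*}
V\leq C_1\ \text{ on }\bar D,\qquad V\geq C_2^{-1}t^{-m_0}\nu(E)\ \text{ on }U\cap B_t,\\
V\leq V_0:=C_3(\Lambda t)^{-m_0}\nu(E)\ \text{ on }U\cap\{|x-x_0|=\Lambda t\},
\end{gather*}
with constants independent of $\Lambda\geq2$. Since $m_0>0$, we can fix $p$ so that $C_3\Lambda^{-m_0}\leq1/(2C_2)$.

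On $\partial_*D$, either $w=\eps$ or $|x-x_0|=\Lambda t$. In both cases,
\[
w-\eps\leq\mathsf M(\Lambda t)\bigl(1-(V-V_0)/C_1\bigr).
\]
By Lemma \ref{lem:MP} for the operator $-L$, this inequality holds on $D$. On $D\cap B_t$ we have $V-V_0\geq\Theta_j/(4C_2)$. Choose $\kappa_0\leq1/(4C_1C_2)$ so small that $\kappa_0\Theta_j\leq1$ for all $j$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Modulus}]
Suppose first that $v\in\sC(U\cap B_{2R})$ obeys $v\leq M$ and $Av\leq f$, and that $\limsup v\leq g$ at each point of $\partial_*U\cap\bar B_R$. Let $r=2^{-l}$, and let $g^*$ be the maximum of $g$ on $\partial_*U\cap\bar B_r$. Where $v>g^*$, we have $Lv\geq cv-f\geq-CM$. Since $b^d\geq b_0$ on $B_R$, the function
\[
w=v-g^*-CMb_0^{-1}(r-x_d)
\]
satisfies the hypotheses of Lemma \ref{lem:growth}, and $\mathsf M(r)\leq2M$.

Among the integers $j$ with $l+p\leq j\leq n$, choose the residue class modulo $p$ on which the sum of the $\Theta_j$ is largest. Iterate Lemma \ref{lem:growth} along this class. Because the $\Theta_j$ are bounded, we obtain
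\begin{equation}\label{eq:onesided}
v\leq g^*+CM\Bigl(2^{-l}+\exp\Bigl(-\frac{\kappa_0}{p}\sum_{j=l}^n\Theta_j\Bigr)\Bigr)\quad\text{on }U\cap B_{2^{-n}}.
\end{equation}

In case (1), take the supremum of \eqref{eq:onesided} over $v\in\sS^-_{f,g}$. In case (2), Lemma \ref{lem:cap} (3) gives finitely supported measures $\sigma$ on $\Gamma\cap\bar B_R$, of arbitrarily small mass, with $K\sigma\geq1$ on that set. Then \eqref{eq:onesided} applies to $v=u-2MC_0G^+\sigma$. At each fixed point of $U\cap B_R$, the value of $G^+\sigma$ tends to zero with the mass of $\sigma$. So \eqref{eq:onesided} holds for $u$ in both cases. Applying the same argument to $-u$ gives \eqref{eq:Modulus}.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{thm:Wiener}]
Both conditions are local, so we may assume that $\sO$ is bounded. If the series diverges, then $x_0$ is regular by Theorem \ref{thm:Modulus} and Lemma \ref{lem:barrier}.

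Suppose that $\sum\Theta_j<\infty$ and that there is a barrier $w$ at $x_0$. Let $E_j=F\cap\{2^{-j-1}\leq|x-x_0|\leq2^{-j}\}$. For large $j$, Lemma \ref{lem:cap} gives a finitely supported measure $\sigma_j$ on $E_j$ with
\[
K\sigma_j\geq1\ \text{ on }E_j,\qquad\sigma_j(E_j)\leq C2^{-jm_0}(\Theta_j+2^{-j}).
\]
Let $r=2^{-l}$, with $l$ large, and put $\sigma=\sum_{j\geq l}\sigma_j$. Choose $\eps_0>0$ such that $w_0=\eps_0(r^2-|x-x_0|^2)$ obeys $Aw_0\leq1$ on $B_r$. Given $\eps>0$, and $n$ large enough, the supersolution
\[
P=C_0\sum_{j=l}^nG^+\sigma_j+\eps G^+_{x_0}
\]
has lower limit at least $1$ at every point of $\partial_*U\cap\bar B_r$. Lemma \ref{lem:MP} gives $w\geq w_0-\eps_0r^2P$ on $U\cap B_r$. Letting $\eps\to0$, we find that
\begin{equation}\label{eq:lower}
w\geq w_0-\eps_0r^2C_0^2K\sigma\quad\text{on }U\cap B_r .
\end{equation}

For $0<t<r$, let $D_t=B_{t/4}(x_0+te_d/2)$. If $x\in D_t$ and $y\in\bar B_r$, then $\rho(x,y)\approx t+|y-x_0|$. The mean of $J(|x-y|/\rho)$ over $x\in D_t$ is bounded. Indeed, $|x-y|\approx\rho$ if $|y-x_0|\geq2t$; otherwise $\rho\approx t$, and we use the local integrability of $J(|\cdot|)$. By \eqref{eq:K3}, the mean of $K(\cdot,y)$ over $D_t$ is therefore at most $C|y-x_0|^{-m_0}$. So the mean of $K\sigma$ over $D_t$ is at most $C\sum_{j\geq l}(\Theta_j+2^{-j})$.

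Fix $l$ so that this is less than $1/(2C_0^2)$. Each $D_t$ then contains a point $x_t$ with $C_0^2K\sigma(x_t)<1/2$. This point lies in $U$, because $K\sigma\geq1$ on $F\cap\bar B_r\setminus\{x_0\}$. By \eqref{eq:lower}, we have $w(x_t)\geq\eps_0(r^2/2-t^2)$. This contradicts $w(x_t)\to0$ as $t\to0$.
\end{proof}

\subsection{H\"older continuity and global existence}

\begin{proof}[Proof of Corollary \ref{cor:Holder}]
Let $t=2^{-j}$ be small. For some $\vartheta'>0$ depending only on $\vartheta$ and $d$, the set $F\cap\bar B_t\cap\{x_d\geq\vartheta't\}$ has volume at least $\vartheta t^d/2$. By \eqref{eq:K3}, the potential of Lebesgue measure on this set is at most $C(\vartheta)t^{d-m_0}$ on $\bar B_t$. Hence the $\Theta_j$ are bounded below for large $j$. Apply Theorem \ref{thm:Wiener}, and \eqref{eq:Modulus} with $l=\lfloor n/2\rfloor$.

For the last assertion, cover $\Gamma\cap\bar B_R$ by balls centered on $\partial\HH$, with radii $t_i\leq\delta$ and with $\sum t_i^{d-2}$ bounded independently of $\delta$. By Lemma \ref{lem:cap} (2), its capacity is $O(\delta^{\min\beta})$, and is therefore zero.
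\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Existence}]
Uniqueness follows from Lemma \ref{lem:MP} and \eqref{eq:Lyapunov}. By Theorem \ref{thm:Wiener}, condition (2) says that every point of $\partial_*U$ is regular.

Assume (1), and let $p\in\partial_*U$. Take $f=1$ and $g=\eps\chi|x-p|^2$, where $\chi\geq0$ is a compactly supported cutoff function equal to $1$ near $p$, and $Ag\leq1$. Then $u\geq g$, so $u$ is a barrier at $p$.

Assume (2). If $\sO$ is bounded, use Lemma \ref{lem:barrier}. Otherwise, extend $g$ to a bounded continuous function on $\bar\HH$ and let $U_n=U\cap B_n(0)$. Every point of $\partial_*U_n$ is regular for $U_n$. For points with $|x|<n$, this holds by assumption. For points with $|x|=n$, it follows from the exterior sphere condition \cite[p.~106]{GT} or from Corollary \ref{cor:Holder}. So there are solutions $u_n\in C(\bar U_n)$, all bounded by $M=\max\{\sup|g|,\sup|f|/c_0\}$. With $V$ as in \eqref{eq:Lyapunov}, the maximum principle gives
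\[
|u_n-u_{n'}|\leq2MV/\log(2+n^2)\quad\text{on }\bar U_n,\qquad n'\geq n .
\]
Hence $u_n$ converges, locally uniformly on $\bar\sO$, to the required solution.
\end{proof}

\section{Global Schauder estimates}\label{sec:Global}

We assume the hypotheses of Theorem \ref{thm:Schauder} and fix a corner point. After a translation and a rotation of $x'$, we may use $(\psi,x_2,\ldots,x_d)$ as coordinates near it. This $C^{k+2,\alpha}$ change of variables preserves $x_d$, the form of $A$, and all the H\"older spaces involved. The corner point becomes the origin, and $\underline\sO$ becomes, locally, the quadrant $Q=\{x_1>0,\ x_d\geq0\}$. At the origin, the new coefficients are $a^{11}=\langle an,n\rangle$, $a^{1d}=\langle ae_d,n\rangle$, and $b^1=\langle b,n\rangle$.

Write $x''=(x_2,\ldots,x_{d-1})$, which is absent if $d=2$. We call $\{x_1=x_d=0\}$ the \emph{edge}. Let $\lambda=\lambda(0)$.

\subsection{The model problem on a quadrant}

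Let $(r,\theta)$ be polar coordinates for
\[
y_1=(a^{dd}x_1-a^{1d}x_d)/\varsigma,\qquad y_2=x_d,
\]
with the coefficients evaluated at the origin. Then $Q=\{r>0,\ 0\leq\theta<\omega\}$, and $r\approx x_1+x_d$ on $Q$. On functions of $(x_1,x_d)$, the frozen operator is
\[
L_0=a^{dd}(y_2\Delta_y+\gamma\partial_{y_1}+\beta\partial_{y_2}).
\]
Equation \eqref{eq:ODE} says exactly that $h_\mu:=r^\mu\phi_\mu(\theta)$ solves $L_0h_\mu=0$. That equation has a regular singular point at $\theta=0$, with indices $0$ and $1-\beta<1$. So $\phi_\mu$ exists, is unique, and depends continuously on $(\mu,\beta,\gamma)$.

\begin{lem}[Properties of the corner exponent]\label{lem:exponent}
We have $0<\lambda<\infty$. For $\mu>0$, the function $\phi_\mu$ is positive on $[0,\omega]$ if and only if $\mu<\lambda$. For each $\nu\in(0,\lambda)$, there is a function $H_\nu(x_1,x_d)$ on $\bar Q$, homogeneous of degree $\nu$ and smooth away from the edge, with
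\[
H_\nu\approx r^\nu,\qquad-L_0H_\nu\geq r^{\nu-1}.
\]
Finally, $\lambda>1$ if and only if $b^1(0)<0$.
\end{lem}

\begin{proof}
The set of $\mu>0$ with $\phi_\mu>0$ on $[0,\omega]$ is open. It contains all small $\mu$, because $\phi_0=1$. It is bounded, by Sturm's comparison theorem on a compact subinterval of $(0,\omega)$.

Let $\mu$ belong to this set and let $0<\nu<\mu$. Lemma \ref{lem:strict}, applied to $h_\mu$ in the $y$-plane, provides $H_\nu$. Suppose that $\phi_\nu$ has a first zero $\omega_1\leq\omega$. The maximum $t>0$ of $h_\nu/H_\nu$ over $0\leq\theta\leq\omega_1$ is attained at some $\theta<\omega_1$. There $h_\nu-tH_\nu$ has a local maximum, although $L_0(h_\nu-tH_\nu)>0$. This is impossible, as in the proof of Lemma \ref{lem:MP}. So the set is the interval $(0,\lambda)$.

Finally, $\phi_1=\cos\theta-(\gamma/\beta)\sin\theta$. This is positive on $[0,\omega]$ exactly when $\phi_1(\omega)=-b^1(0)\sin\omega/(\beta\varsigma)$ is positive.
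\end{proof}

\begin{lem}[Upper barrier]\label{lem:upper}
If $1\leq\mu<\lambda$, there is $\Psi\in\sC(Q)\cap C(\bar Q)$ such that, on $Q$,
\[
\Psi\approx|x|^\mu,\qquad|D\Psi|+x_d|D^2\Psi|\leq C|x|^{\mu-1},\qquad-L_0\Psi\geq|x|^{\mu-1}.
\]
\end{lem}

\begin{proof}
For $1\leq\nu\leq\mu$, we have
\[
-L_0\bigl(H_\nu|x|^{\mu-\nu}\bigr)\geq r^{\nu-1}|x|^{\mu-\nu}-Cr^\nu|x|^{\mu-\nu-1},
\]
and the last term is absent when $\nu=\mu$. Choose $1=\nu_0<\cdots<\nu_n=\mu$ with gaps at most $1$. Since $r\leq C|x|$, the negative term for $\nu_i$ is bounded by a multiple of the positive term for $\nu_{i+1}$. The positive term for $\nu_0$ is $|x|^{\mu-1}$, and $|L_0|x|^\mu|\leq C|x|^{\mu-1}$. Take
\[
\Psi=|x|^\mu+\sum_{i=0}^nN_iH_{\nu_i}|x|^{\mu-\nu_i},
\]
choosing $N_0,N_1,\ldots,N_n$ large in turn.
\end{proof}

\begin{lem}[Polynomial solutions]\label{lem:poly}
Let $j$ be an integer with $1\leq j<\lambda$. Then $L_0$ maps the homogeneous polynomials of degree $j$ which are divisible by $x_1$ bijectively onto the homogeneous polynomials of degree $j-1$.
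\end{lem}

\begin{proof}
The two spaces have equal dimension. Suppose that $P$ lies in the first and that $L_0P=0$. Take $\Psi$ from Lemma \ref{lem:upper} with $j<\mu<\lambda$. For every $\eps>0$, the maximum principle on $Q\cap B_t(0)$, with $t$ large, gives $|P|\leq\eps\Psi$. So $P=0$.
\end{proof}

\begin{lem}[Lower barrier]\label{lem:lowerbarrier}
Let $\mu\geq\max\{1,\lambda\}$. Suppose that $u\geq0$ is of class $\sC$ on a neighborhood of $0$ in $Q$, and that $Au\geq C^{-1}r^{\mu-1}$ there. Then $u(te_1)/t^\mu\to\infty$ as $t\downarrow0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:exponent}, $\phi_\mu$ has a first zero $\omega_1\leq\omega$. For small $\delta>0$, put
\[
w=h_\mu\log(\delta/r)-|x''|^{2\mu},\qquad D=\{0\leq\theta<\omega_1,\ 0<r<\delta,\ w>0\}.
\]
Then $w$ tends to zero at $\partial_*D$. Let $\ell=1+\log(\delta/r)$. On $D$, we have $|x''|^{2\mu}\leq Cr^\mu\ell$, and hence $|x|\leq Cr^{1/2}\ell$. Therefore, on $D$,
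\begin{align*}
L_0(h_\mu\log(\delta/r))&=O(r^{\mu-1}),&
(L-L_0)(h_\mu\log(\delta/r))&=O(|x|^{\alpha/2}r^{\mu-1}\ell),\\
L|x''|^{2\mu}&=O(r^{\mu-1/2}\ell),&
cw&=O(r^\mu\ell).
\end{align*}
So $|Aw|\leq Cr^{\mu-1}$ on $D$. By Lemma \ref{lem:MP}, we have $u\geq\eps w$ on $D$ for some $\eps>0$. Now set $x''=0$ and $\theta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Schauder}}

By subtracting $g$, we may assume that $g=0$. By Theorem \ref{thm:Existence} and Corollary \ref{cor:Holder}, there is a unique solution $u\in C^{2+\alpha}_s(\underline\sO)\cap C(\bar\sO)$, and $\sup|u|\leq C\sup|f|$. The assertions about $\lambda$ are contained in Lemma \ref{lem:exponent}. If $b^1(0)\geq0$ and $f=1$, then Lemma \ref{lem:lowerbarrier} with $\mu=1$ shows that $u$ is not Lipschitz at $0$.

\begin{proof}[Sufficiency of \eqref{eq:Threshold}]
Let $\mu=k+1+\alpha/2$ and $M=\|f\|_{C^{k,\alpha}_s(\bar\sO)}$. Away from $\Gamma$, the required regularity and estimates follow from Theorem \ref{thm:FP} (1) and classical boundary Schauder theory \cite[\S\S6.2 and 6.4]{GT}. By compactness, it suffices to prove \eqref{eq:Global} near the origin of $Q$.

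\emph{Step 1: Approximation at an edge point.} Let $z$ be an edge point near $0$. On the polynomials $P$ of degree at most $k+1$ which are divisible by $x_1$, consider the linear map
\[
P\mapsto\bigl(D^\sigma(AP)(z)\bigr)_{|\sigma|\leq k}.
\]
When $P$ is expanded in powers of $x-z$, this map is block triangular, and its diagonal blocks are given by $-L_z$. Its entries are $C^{\alpha/2}$ functions of $z$. By Lemma \ref{lem:poly}, it is invertible for $z=0$, and hence for $z$ near $0$.

So there is such a polynomial $P_z$ for which $f-AP_z$ vanishes to order $k$ at $z$. Its coefficients are bounded by $CM$, and the constant tensors $D^{k+1}P_z$ obey
\begin{equation}\label{eq:Pz}
|D^{k+1}P_z-D^{k+1}P_{z'}|\leq CM|z-z'|^{\alpha/2}.
\end{equation}
The function $v=u-P_z$ vanishes on $\{x_1=0\}$. By Taylor's theorem,
\begin{equation}\label{eq:Av}
|D^j(Av)|\leq CM|x-z|^{\mu-1-j}\quad(0\leq j\leq k),\qquad[D^k(Av)]_{C^\alpha_s}\leq CM .
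\end{equation}
Take $\Psi$ from Lemma \ref{lem:upper}. By continuity of $a$ and $b$, there is $\delta>0$ such that $A(\Psi(\cdot-z))\geq\frac12|x-z|^{\mu-1}$ on $Q\cap B_\delta(z)$ whenever $|z|<\delta$. The maximum principle gives
\begin{equation}\label{eq:pointwise}
|v|\leq CM|x-z|^\mu\quad\text{on }Q\cap B_\delta(z).
\end{equation}

\emph{Step 2: Rescaling.} For $p\in Q$ near $0$, let $z_p$ be the nearest edge point and $t=t_p:=|p-z_p|$. Take $z=z_p$, and consider $t^{-\mu}v(z+t\xi)$ for $z+t\xi\in Q\cap B_{t/2}(p)$. In the variable $\xi$, this region has distance at least $1/2$ from the edge. Since $s(t\xi,t\xi')=t^{1/2}s(\xi,\xi')$, estimates \eqref{eq:Av} and \eqref{eq:pointwise} bound the rescaled function, and the $C^{k,\alpha}_s$ norm of its source term, by $CM$.

Apply the Schauder estimates which hold away from the edge, and scale back. On $Q\cap B_{t/4}(p)$, we find that $|D^ju|\leq CM$ for $j\leq k+1$, and that
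\begin{gather}
\label{eq:sup}
|D^{k+1}u-D^{k+1}P_{z_p}|+x_d|D^{k+2}u|\leq CMt_p^{\alpha/2},\\
\label{eq:semi}
[D^{k+1}u]_{C^\alpha_s}+[x_dD^{k+2}u]_{C^\alpha_s}\leq CM .
\end{gather}

\emph{Step 3: Arbitrary pairs of points.} Let $p,q\in Q$ be near $0$, with $t_q\leq t_p$. If $|p-q|<t_p/4$, use \eqref{eq:semi}. Otherwise, $|p-q|\leq9s(p,q)^2$ and $|z_p-z_q|\leq|p-q|$. Then \eqref{eq:Pz} and \eqref{eq:sup} bound the increments of $D^{k+1}u$ and $x_dD^{k+2}u$ between $p$ and $q$ by
\[
CM|p-q|^{\alpha/2}\leq CMs(p,q)^\alpha .
\]
The lower-order derivatives of $u$ are Lipschitz. This proves \eqref{eq:Global}.
\end{proof}

\begin{proof}[Necessity of \eqref{eq:Threshold}]
Suppose that $\lambda\leq k+1+\alpha/2$. Put $\mu=\lceil\lambda\rceil$ if $\lambda\leq k+1$, and $\mu=k+1+\alpha/2$ otherwise. Then $\mu\geq\max\{1,\lambda\}$, and every integer less than $\mu$ is less than $\lambda$.

Let $f=\chi\,(x_1+x_d)^{\mu-1}$, where $\chi\geq0$ is a cutoff function in our coordinate chart, equal to $1$ near $0$. We claim that $f\in C^{k,\alpha}_s(\bar\sO)$. This is clear when $\mu$ is an integer. Otherwise, it follows from the fact that $\varphi=(x_1+x_d)^{\alpha/2}$ obeys, on $\bar Q$,
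\[
|\varphi(x)-\varphi(y)|\leq C|x-y|\rho(x,y)^{\alpha/2-1}\leq Cs(x,y)^\alpha .
\]
The corresponding solution $u$ is non-negative, so $u(te_1)/t^\mu\to\infty$ by Lemma \ref{lem:lowerbarrier}.

Suppose that $u\in C^{k,2+\alpha}_s(\bar\sO)$. Then $u\in C^{k+1,\alpha/2}$, so $u=P+O(|x|^\mu)$ for a polynomial $P$ of degree less than $\mu$. This polynomial is divisible by $x_1$, because $u=0$ on $\{x_1=0\}$, and it is non-zero by the preceding limit. Let $P_j$ be its non-zero homogeneous part of lowest degree. Then $1\leq j<\mu$ and $j<\lambda$, and
\[
Au=-L_0P_j+o(|x|^{j-1}).
\]
For $j=1$, we use here that $x_dD^2u$ is continuous on $\bar Q$ and vanishes on $\{x_d=0\}$. Since $f=o(|x|^{j-1})$, we obtain $L_0P_j=0$. This contradicts Lemma \ref{lem:poly}.
\end{proof}

\appendix

\section{Examples}\label{sec:Examples}

\begin{exmp}[A ball tangent to $\partial\HH$]
Let $\sO=\{|x-e_d|<1\}$. The origin is regular if and only if $\beta(0)\leq1$.

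To see this, let $t=2^{-j}$. The set $F\cap\bar B_t(0)$ lies in $\{x_d\leq t^2/2\}$, so it is covered by $O(t^{1-d})$ balls of radius $t^2$ centered on $\partial\HH$. Lemma \ref{lem:cap} (2) gives $\Theta_j\leq Ct^{\beta(0)-1}$. This is summable if $\beta(0)>1$.

If $\beta(0)\leq1$, let $\nu$ be surface measure on $E=\{t/2\leq|x'|\leq3t/4,\ x_d=t^2/8\}\subset F$. On $E\times E$ we have $\rho\geq t^2/4$, so $\beta$ may be replaced by $\beta(0)$ in $K$. Thus, on $E$,
\[
K\nu\leq Ct^{2-2\beta(0)}+C\int_{t^2}^t\sigma^{-\beta(0)}\,d\sigma\leq Ct^{1-\beta(0)}\log(1/t).
\]
Hence $\Theta_j\geq1/(Cj)$, and the series diverges.
\end{exmp}

\begin{exmp}[The function $\beta$ cannot be frozen]\label{ex:freeze}
Let $d=2$ and $\eps(x_1)=\frac14e^{-1/x_1^2}$. The operators
\[
A=-x_2\Delta-\tfrac12\partial_{x_2},\qquad A'=-x_2\Delta-\bigl(\tfrac12-\eps(x_1)\bigr)\partial_{x_2}
\]
have smooth coefficients which agree to infinite order at $0$. For large $j$, put $t=2^{-j}$ and
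\[
\eps_j=\eps(t/2),\qquad h_j=2^{-j/\eps_j}t,\qquad N_j=\lceil2^{-j}(t/h_j)^{1/2}\rceil .
\]
Let $E_j$ be the union of $N_j$ closed half-disks of radius $h_j$, with centers equally spaced in $[5t/8,7t/8]\times\{0\}$. They are disjoint, since $N_jh_j/t\to0$. Let $\sO$ be the open unit half-disk with the sets $E_j$ removed.

For $A$, Lemma \ref{lem:cap} (2) gives $\capa(E_j)\leq CN_jh_j^{1/2}\leq C2^{-j}t^{1/2}$. So $\Theta_j\leq C2^{-j}$, and $0$ is irregular.

For $A'$, we have $K(x,y)\leq C|x-y|^{\eps_j-1/2}$ on $E_j\times E_j$. Normalized area measure $\nu$ on $E_j$ therefore obeys
\[
K\nu\leq CN_j^{-1}h_j^{\eps_j-1/2}+CN_j^{-1}\sum_{i=1}^{N_j}(it/N_j)^{-1/2}\leq Ct^{-1/2}\quad\text{on }E_j .
\]
So $\Theta_j\geq C^{-1}$, and $0$ is regular.
\end{exmp}

\begin{exmp}[Positivity of $b^d$ at the corner is needed]\label{ex:zero}
Let $\sO=\{x_1>0,\ x_2>0,\ |x|<1\}$ and $A=-x_2\Delta-x_1\partial_{x_2}+1$. Then $b^d>0$ on $\partial_0\sO$, but $b^d(0)=0$. The polar angle $u=\arg(x_1+ix_2)$ solves $Au=f$, where $f=u-x_1^2/|x|^2$ is bounded and smooth on $\underline\sO$. Its boundary values on $\partial_1\sO$ are Lipschitz. Thus the hypotheses of \cite[Theorem 1.4]{Feehan} hold, and so does the volume condition of Corollary \ref{cor:Holder}. Nevertheless, $u$ is discontinuous at the origin.
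\end{exmp}

\end{document}
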